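# Incomplete thermalization of quasiparticles and a power-law floor for parity switching in a superconducting qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excess quasiparticles in superconducting qubits appear to share the temperature of the phonon bath. How accurate can this description be, given that they are continually created and lost? Here, we answer this question from the kinetic equation, without assuming a shape for the distribution. We bound the distance from the Boltzmann distribution for an arbitrary source. For a high-energy source, we determine the nonthermal tail at finite temperature and solve the zero-temperature problem in closed form. The tail adds a floor to the Arrhenius law for parity switching, and this floor decreases only as a power of the gap difference at the junction.

---

A superconducting qubit at millikelvin temperatures hosts far more quasiparticles (QPs) than equilibrium allows. These resident QPs cause errors when they cross the Josephson junction [1]. A common remedy is to give the two sides of the junction different gaps, $\Delta$ and $\Delta+\delta\Delta$, with $\delta\Delta$ larger than the qubit energy $hf_q$ [2,3]. Only energetic QPs can then tunnel, so the protection depends on the QP energy distribution.

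Connolly *et al.* [4] probed this distribution through the charge-parity switching rates $\Gamma_0$ and $\Gamma_1$ of a transmon in its ground and excited states. They found Arrhenius laws with activation energies $E_0=\delta\Delta$ and $E_1=\delta\Delta-hf_q$, and concluded that the QPs are thermalized to the phonons. Reference [5] extended the observation to larger $\delta\Delta$. Models of such junctions take the thermal shape as an input, either at all energies [4–6] or within a few energy windows that have separate chemical potentials [2,7]. The window models already indicate an excess population above the higher gap.

Less is known without such an ansatz. Nonthermal steady states were obtained numerically in Ref. [8]. Catelani and Basko [9] found that phonon emission admits a constant-flux distribution $\propto\epsilon^{-4}$, and argued that it survives at energies well above the phonon temperature. Fischer and Catelani [10] included generation and recombination. They treated the zero-temperature equation with a truncated Neumann series and a separate low-energy expansion. To our knowledge, neither an error bound for the thermal description nor a closed-form solution with QP loss has been given.

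Here, we provide both. We also prove two-sided bounds on the distribution that hold for every temperature and loss rate, and use them to complete the Arrhenius laws of Ref. [4]. The results are theoretical, and their derivations are in the supplementary information.

We begin with dilute QPs in a transmon pad, at energies $\epsilon\ll\Delta$ above the lower gap. Their steady-state occupation obeys the standard kinetic equation [9–11]

$$
s\mathcal F(\epsilon)=J(\epsilon)+\kappa\int_0^\infty\! d\epsilon'\,\frac{\epsilon+\epsilon'}{\sqrt{\epsilon'}}\big[b(\epsilon'-\epsilon)\mathcal F(\epsilon')-b(\epsilon-\epsilon')\mathcal F(\epsilon)\big].
\tag{1}
$$

Here $b(\omega)=\omega^2/|1-e^{-\omega/k_BT}|$, $T$ is the phonon temperature, and $\kappa^{-1}=\tau_0(k_BT_c)^3\sqrt{2\Delta}$, with $\tau_0$ the electron-phonon time. The source is $J\ge0$, and $s>0$ is the rate of loss by trapping and recombination. The normalized density is $x_{\rm qp}=\sqrt{2/\Delta}\int\mathcal F\,d\epsilon/\sqrt\epsilon$, and the generation rate is $g=sx_{\rm qp}$. The competition between cooling and loss defines an energy scale and a dimensionless parameter,

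$$
\epsilon_*=(s/\kappa)^{2/7},\qquad \sigma=(\epsilon_*/k_BT)^{7/2}.
\tag{2}
$$

The distribution used in Ref. [4] is $\mathcal F_{\rm eq}=x_{\rm qp}\sqrt{\Delta/2\pi k_BT}\,e^{-\epsilon/k_BT}$. Let $d$ be the total variation distance from it, that is, the largest error it makes in the fraction of QPs within any set of energies. Our first result is

$$
\frac{\sigma}{\sigma+3.75}\le\sup_J d\le\frac{\sigma}{\sigma+3}.
\tag{3}
$$

The upper bound needs no knowledge of where the QPs come from. The lower bound shows that the constant 3 cannot be raised by more than 25%. Thus $k_BT\gg\epsilon_*$ is the necessary and sufficient condition for most QPs to be thermal regardless of the source.

Tunneling, however, samples only the rare energetic QPs. To describe them we consider a *hot source*, which creates QPs far above all the energies of interest. We find, for $\epsilon>7k_BT$,

$$
\mathcal F=\mathcal F_{\rm eq}+(1+\varrho)\mathcal F_c,\qquad
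\mathcal F_c=\frac{x_{\rm qp}}{m}\sqrt{\frac\Delta2}\,\frac{\epsilon_*^{7/2}}{\epsilon^4},
\tag{4}
$$

where $m=38336/11025\approx3.477$ and

$$
|\varrho|\le K(k_BT/\epsilon)^3+4(\epsilon_*/\epsilon)^{7/2}.
\tag{5}
$$

The constant $K$ is independent of all parameters. The term $\mathcal F_c$ is the power law of Ref. [9], and it counts the QPs that are still cooling after their creation. Our value of $K$ is crude, so for numerical use we also prove that, at all energies,

$$
\Big[1-17\Big(\frac{k_BT}{\epsilon}\Big)^3-1.1\Big(\frac{\epsilon_*}{\epsilon}\Big)^{7/2}\Big]\mathcal F_c
\le\mathcal F\le
\Big[1+110\Big(\frac{k_BT}{\epsilon}\Big)^3\Big]\mathcal F_c+540\,\mathcal F_{\rm eq}.
\tag{6}
$$

At $T=0$ the entire distribution can be found exactly:

$$
\mathcal F=\mathcal F_c\;{}_4F_3\!\left(\tfrac87,\tfrac{10}7,\tfrac{12}7,2;\;c_1,c_2,c_3;\;-\tfrac{105}{128}(\epsilon_*/\epsilon)^{7/2}\right).
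\tag{7}
$$

Here $c_j=1-2z_j/7$, and $z_j$ are the roots of $32z^3+256z^2+688z+599$. The mean energy is $0.32\,\epsilon_*$, which equals that of a thermal gas at $k_BT=0.64\,\epsilon_*$.

Next, we turn to parity switching. For $E_i>7k_BT$, Eq. (4) gives

$$
\Gamma_i^{\rm qp}=\Gamma_i^{\rm eq}(T)+(1+\varrho_i)\,\Gamma_i^c,\qquad
\Gamma_i^c=\frac{315}{1198}\,f_qx_{\rm qp}\sqrt{\frac{2\Delta}{\delta\Delta}}\Big(\frac{\epsilon_*}{\delta\Delta}\Big)^{7/2}R_i .
\tag{8}
$$

The first term, $\Gamma_i^{\rm eq}\propto e^{-E_i/k_BT}$, is the rate derived in Ref. [4]. The correction $\varrho_i$ obeys Eq. (5) with $\epsilon=E_i$. With $r=hf_q/\delta\Delta<1$, the dimensionless factors are

$$
\begin{gathered}
R_0=R_{\rm el}+R(r),\qquad R_1=R_{\rm el}+2R(r)+R(-r),\\
R_{\rm el}=\frac{32E_J\,\delta\Delta}{3hf_q\,\Delta},\qquad
R(r)=\frac1{(1+r)^4}+{}_2F_1\big(\tfrac12,4;\tfrac92;r\big),
\end{gathered}
\tag{9}
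$$

where $E_J$ is the Josephson energy. The terms $R_{\rm el}$, $R(r)$ and $R(-r)$ describe tunneling that preserves, raises and lowers the qubit state, respectively.

The floor $\Gamma_i^c$ does not depend on temperature, and it falls only algebraically with the gap difference. The leading contribution to qubit relaxation scales as $(\delta\Delta-hf_q)^{-4}$, and elastic switching scales as $\delta\Delta^{-3}$. Moreover, $x_{\rm qp}\epsilon_*^{7/2}=g/\kappa$, so the floor is set by the generation rate. Traps reduce $x_{\rm qp}$ but leave the floor unchanged until $\epsilon_*$ approaches $E_i$.

To estimate the effect, we take $\Delta/h=46$ GHz, the aluminum values $\tau_0=0.44\ \mu$s and $T_c=1.2$ K [11], and $s=10\ {\rm s}^{-1}$, the low end of the range adopted in Ref. [4]. Then $\epsilon_*/k_B\approx43$ mK. For $E_1/h=6$ GHz and $T=15$ mK, the Boltzmann factor $5\times10^{-9}$ in the relaxation rate is replaced by $3\times10^{-4}$. The thermal description thus underestimates this rate by almost five orders of magnitude. For the same parameters, Eq. (6) shows that $\Gamma_1^c$ gives the full switching rate of the model to within 4%.

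Finally, these results turn a measured switching rate into a test of thermalization that needs neither $s$ nor $\tau_0$. Other mechanisms only add to $\Gamma_0$, so its low-temperature value bounds $\epsilon_*$. Equation (3) then bounds $d$, provided $s$ does not depend on temperature. Both steps extend to the two-film pads of Ref. [4]. For a hot source, the reported $\Gamma_0=0.14\pm0.01\ {\rm s}^{-1}$ and fit parameters give

$$
\epsilon_*/k_B<78\ {\rm mK},\qquad d(100\ {\rm mK})<0.13,\qquad d(70\ {\rm mK})<0.34 .
\tag{10}
$$

At 20 mK this bound on $d$ is uninformative. If $\epsilon_*/k_B=43$ mK, cooling QPs contribute at least $0.019\ {\rm s}^{-1}$ to $\Gamma_0$ at that temperature, compared with an Arrhenius value of $7\times10^{-4}\ {\rm s}^{-1}$. They may therefore account for part of the plateau attributed to stray photons in Ref. [4], although we do not establish this. The fit parameters were themselves obtained with a thermal model, so Eq. (10) is conditional on them.

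In this Letter, we determined when resident QPs are thermal and how the thermal description fails at the energies relevant to gap engineering. The floor we find is the steady-state counterpart of the transient errors caused by cooling QPs after radiation impacts [12]. It arises at lowest order in tunneling, unlike the plateau due to strong conduction channels [6]. Its $(\delta\Delta-hf_q)^{-4}$ dependence could be tested in a tunable transmon. Our bounds are rigorous for Eq. (1), which assumes equilibrium phonons, a sharp BCS gap edge, and an electron-phonon spectral function $\propto\omega^2$. Applications to devices also carry corrections from finite $\delta\Delta/\Delta$ and from transmon anharmonicity.

---

# Supplementary information

## I. Theoretical model

### A. Kinetic equation

We measure energies in units of $k_BT$ and rates in units of $\kappa(k_BT)^{7/2}$. Write $x=\epsilon/k_BT$ and $\mathcal F=x_{\rm qp}\sqrt{\Delta/2k_BT}\,f(x)$. Then $p=f/\sqrt x$ is a probability density, and $f_{\rm eq}=e^{-x}/\sqrt\pi$. Equation (1) becomes $(\sigma-A)f=\text{source}$, where

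$$
Af(x)=\int_0^\infty\frac{x+y}{\sqrt y}\,\big[b(y-x)f(y)-b(x-y)f(x)\big]dy,\qquad
b(\omega)=\frac{\omega^2e^{\omega/2}}{2\sinh(|\omega|/2)} .
\tag{S1}
$$

A QP jumps from $x$ to $y$ with rate density $W(x,y)=(x+y)b(x-y)/\sqrt y$. We write $W(x,\Omega)$ for its integral over a set $\Omega$ of final energies. Detailed balance gives $Af_{\rm eq}=0$. Throughout, $u_\pm=\max(\pm u,0)$.

A hot source is a flux arriving from high energies. It is described by

$$
(\sigma-A)f=0,\qquad \lim_{x\to\infty}x^4f(x)=C .
\tag{S2}
$$

As in Ref. [4], we take the two pads to be identical and neglect the effect of junction tunneling on $f$. Unless stated otherwise, the high-gap lead has negligible volume and shares the distribution of its pad.

### B. Pads made of two films

The pads of Ref. [4] also contain a high-gap film, whose volume is $v$ times that of the low-gap film. In it the kinetic energy is $\xi=x-\delta$, with $\delta=\delta\Delta/k_BT$. Its QP density is $vf_H/\sqrt\xi$, its collision integral is Eq. (S1) written in terms of $\xi$, and its loss rate is $\sigma$.

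The films exchange QPs elastically, with a flux proportional to $f_L(x)-f_H(x)$. The exchange rate is arbitrary, and the limit $f_L=f_H$ is included. We normalize the total QP number to one, which matches the definition of $x_{\rm qp}$ in Ref. [4]. A hot source means that $x^4f\to C$ in both films.

### C. Properties of the collision integral

Split $b(\omega)=\omega^2\theta(\omega)+t(\omega)$, where $t(\omega)=\omega^2/(e^{|\omega|}-1)$. Correspondingly $A=A_0+D$, where $A_0$ describes spontaneous emission and

$$
Df(x)=\int_0^\infty\frac{x+y}{\sqrt y}\,t(x-y)\,[f(y)-f(x)]\,dy .
$$

Let $\mu(u)=u^{-1/2}(1+u)(1-u)^2$. The spontaneous emission rate is $\gamma_0x^{7/2}$, with $\gamma_0=\int_0^1\mu\,du=128/105$. Substituting $y=x/u$ in the in-scattering term gives

$$
A_0x^{-4-z}=-\Phi(z)\,x^{-1/2-z},
\tag{S3}
$$

$$
\Phi(z)=\int_0^1\mu(u)(1-u^z)\,du
=\gamma_0\frac{z\,(z^3+8z^2+\frac{43}2z+\frac{599}{32})}{(z+\frac12)(z+\frac32)(z+\frac52)(z+\frac72)} .
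\tag{S4}
$$

The case $z=0$ is the solution of Ref. [9]. We will use $\Phi(3)>1.183$ and $\Phi(7/2)>1.192$. The spontaneous flux carried by $f=x^{-4}$ through any energy $X$ is

$$
\int_X^\infty\frac{dy}y\int_0^{X/y}\mu(u)\,du=\int_0^1\mu(u)\ln\frac1u\,du=4-\frac49-\frac4{25}+\frac4{49}=m .
\tag{S5}
$$

We also need the thermal scattering rate $\nu_T(x)=\int(x+y)\,t(x-y)\,dy/\sqrt y$. With $\omega=|x-y|$,

$$
\frac{x+y}{\sqrt y}\le
\begin{cases}2\sqrt x+\sqrt\omega,&y>x,\\ 2\sqrt x+\omega/\sqrt y,&y<x.\end{cases}
\tag{S6}
$$

The second line follows from $(\sqrt x-\sqrt y)^2\le\omega$. We have $\int_0^\infty t\,d\omega=2\zeta(3)$ and $\omega t(\omega)<1.43$. Also,

$$
\lambda\equiv\int_0^\infty\sqrt\omega\,t(\omega)\,d\omega=\Gamma(7/2)\zeta(7/2)=3.7445\ldots,
$$

which is the scattering rate at the gap edge [11]. Therefore

$$
\nu_T(x)\le12.5\sqrt x+\lambda,\qquad\text{and hence}\qquad \nu_T(\xi)\le16.3\sqrt x\quad\text{for }\xi\le x,\ x\ge1 .
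\tag{S7}
$$

To fix $C$, integrate Eq. (S2) over $(0,X)$ with weight $x^{-1/2}$ and let $X\to\infty$. The thermal fluxes through $X$ vanish by dominated convergence, since $p\,\nu_T$ is integrable. The spontaneous flux tends to $mC$ and must equal the total loss $\sigma$. Thus

$$
C=\frac\sigma m\quad\text{(one film)},\qquad C=\frac{\sigma}{m(1+v)}\quad\text{(two films)} .
\tag{S8}
$$

## II. Distance from equilibrium

In this section, we derive Eq. (3). The argument uses the Doeblin–Dobrushin idea of overlapping transition probabilities [13]. The difficulty is that $W(x,y)$ vanishes at $y=x$, so no nonzero function lies below all the rates $W(x,\cdot)$. We show that any two of them still overlap strongly.

### A. Overlap of the scattering rates

We claim that for all $x,x'\ge0$,

$$
\int_0^\infty\min[W(x,y),W(x',y)]\,dy>3 .
\tag{S9}
$$

We compare both rates with $w(y)=W(0,y)=y^{5/2}/(e^y-1)$, whose integral is $\lambda$. The maximum of $w$ lies at the positive root of $y=\frac52(1-e^{-y})$, which is $y\approx2.232$. It equals $0.895<0.9$.

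For $y<x/2$ we have $b(x-y)\ge b(y)\ge b(-y)$, because $b$ increases on the positive axis. Hence $W(x,y)\ge w(y)$ there.

For $y\ge x/2$ we have $|x-y|\le y$. Since $\sinh(u)/u$ is increasing,

$$
\frac{W(x,y)}{w(y)}=e^{x/2}\,\frac{(x+y)(x-y)^2}{y^3}\,\frac{\sinh(y/2)}{\sinh(|x-y|/2)}
\ge e^{x/2}\left|1-\frac{x^2}{y^2}\right| .
$$

With $\eta=e^{-x/2}$, it follows that $\int[w-W(x,\cdot)]_+dy\le0.9\,\ell(x)$, where

$$
\ell(x)=\int_0^\infty\Big[1-\frac{|1-x^2/y^2|}{\eta}\Big]_+dy
=\frac{2x}\eta\Big(2-\sqrt{1+\eta}-\sqrt{1-\eta}\Big)=\frac{4x\eta}{Q}.
$$

The integral is evaluated by substituting $u=x^2/y^2$. In the last form, $Q=(1+c)(2+\sqrt{2+2c})$ and $c=\sqrt{1-e^{-x}}$.

Both $Q$ and $c^2/Q$ increase with $x$. At $x=1.2$, $Q>7.189$ and $c^2<0.7$. This gives two estimates:

- For $x\ge1.2$, the inequality $x\eta\le2/e$ gives $\ell<0.41$.
- For $x\le1.2$, the inequality $x\eta\le c^2$ gives $\ell<0.39$.

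Finally,

$$
\min[W(x,\cdot),W(x',\cdot)]\ge w-[w-W(x,\cdot)]_+-[w-W(x',\cdot)]_+ .
$$

The integral of the right side exceeds $3.744-2\times0.9\times0.41>3$, which proves Eq. (S9).

### B. Steady state

Let $q=p-p_{\rm eq}$, so that $d=\int q_+dx=\int q_-dx$, and suppose $d>0$. Let $\Omega=\{q<0\}$. Phonon scattering produces no net flow into $\Omega$ for the distribution $p_{\rm eq}$. For $p$, the net inflow is therefore

$$
\begin{aligned}
I&=\int q_+(x)W(x,\Omega)\,dx+\int q_-(x')W(x',\Omega^c)\,dx'\\
&=\frac1d\iint q_+(x)q_-(x')\big[W(x,\Omega)+W(x',\Omega^c)\big]dx\,dx'\ \ge\ 3d ,
\end{aligned}
\tag{S10}
$$

where the last step uses Eq. (S9). The outflow from $\Omega$ is finite because $p<p_{\rm eq}$ there, so the calculation also applies to a hot source.

The source is nonnegative, so $I$ cannot exceed the loss from $\Omega$. That loss is $\sigma\int_\Omega p\,dx\le\sigma(1-d)$. Hence $3d\le\sigma(1-d)$, which is the upper bound in Eq. (3).

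For the lower bound, let the source concentrate at $x\to0$. A QP stays at its birth energy until it is lost or absorbs a phonon. A fraction $\sigma/(\sigma+\lambda)$ of the QPs thus occupies a set of vanishing equilibrium weight. This gives $\sup_Jd\ge\sigma/(\sigma+\lambda)$.

For two films, let $N_L$ be the number of QPs in the low-gap film, and let $d$ refer to their normalized distribution. Take $\Omega$ to be the states of either film in which $f<N_Lf_{\rm eq}(x)$.

Elastic exchange gives a nonnegative flow into $\Omega$, since it moves QPs toward lower occupation at fixed energy. Scattering in the high-gap film also gives a nonnegative flow, by the first line of Eq. (S10). Scattering in the low-gap film gives at least $3N_Ld$. The loss from $\Omega$ is at most $\sigma N_L(1-d+ve^{-\delta})$. Therefore

$$
d\le(1+ve^{-\delta})\,\frac{\sigma}{\sigma+3}.
\tag{S11}
$$

## III. Distribution function for a hot source

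### A. Comparison principle

We use the standard method of sub- and supersolutions in the following form. Suppose that $u/\sqrt x$ is integrable on bounded intervals, $(\sigma-A)u\le0$, and $u_+=o(x^{-4})$ at infinity. Then $u\le0$.

To see this, integrate the inequality with weight $x^{-1/2}$ over the set $\{u>0,\ x<X\}$. Scattering within this set cancels. Scattering out of it is nonpositive, and so is scattering in from states with $u\le0$. Only the inflow from above $X$ can be positive. By Eqs. (S5) and (S7),

$$
\sigma\int_0^X\frac{u_+}{\sqrt x}\,dx\le\big[m+O(X^{-3})\big]\sup_{y>X}y^4u_+(y)\longrightarrow0 .
$$

The same proof applies to two films, where exchange contributes nonpositively. It also applies on $x>7$ to the operator $A'$, defined as $A$ with the in-scattering from $y<7$ omitted. In particular, Eq. (S2) has at most one solution.

### B. Lower bound

Let

$$
\chi(x)=1-17x^{-3}-1.1\,\sigma x^{-7/2},\qquad f_{\rm low}=Cx^{-4}\chi_+ .
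$$

We show that $(\sigma-A)f_{\rm low}\le0$ in either film. The kinetic energy is $\xi=x$ in the low-gap film and $\xi=x-\delta$ in the other. The exchange term vanishes because $f_{\rm low}$ is the same function of $x$ in both.

Where $\chi\le0$, only in-scattering acts, and the inequality holds. Where $\chi>0$, we have $x>1$, and $\chi$ is positive at all higher energies. There

$$
\frac{A_0f_{\rm low}}C=\int_0^\infty\frac{2\xi+\omega}{\sqrt{\xi+\omega}}\,\frac{\omega^2\chi(x+\omega)}{(x+\omega)^4}\,d\omega-\gamma_0\xi^{7/2}\,\frac{\chi(x)}{x^4}.
$$

If $\chi(x+\omega)$ is replaced by $\chi(x)$, the right side is nonnegative. This follows from $x/(x+\omega)\ge\xi/(\xi+\omega)$ and $A_0\xi^{-4}=0$. In the remaining part we use $(2\xi+\omega)/\sqrt{\xi+\omega}\ge\sqrt\omega$ to obtain

$$
\frac{A_0f_{\rm low}}C\ge\int_0^\infty\frac{\omega^{5/2}[\chi(x+\omega)-\chi(x)]}{(x+\omega)^4}\,d\omega
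=\frac{17\beta_3\sqrt x+1.1\,\beta_{7/2}\,\sigma}{x^4}.
$$

Here $\beta_z=B(\frac72,\frac12)-B(\frac72,\frac12+z)$, with $B$ the beta function, and $\beta_z>0.966$ for $z\ge3$. Equation (S7) now gives $A_0f_{\rm low}\ge(\nu_T+\sigma)f_{\rm low}$. Since $Df_{\rm low}\ge-\nu_Tf_{\rm low}$, the claimed inequality follows.

Applying the comparison principle to $f_{\rm low}-f$ yields

$$
f\ge Cx^{-4}\chi_+(x)
\tag{S12}
$$

in either film. For one film, this is the lower bound in Eq. (6).

### C. Upper bound

The rest of Section III concerns a single film. Let $\phi_n(x)=\max(x,7)^{-n}$ for $n=4$, $7$ and $15/2$. For $x>7$ and $y=x-\omega<x$,

$$
\frac{\phi_n(y)}{\phi_n(x)}\le\Big(1+\frac\omega7\Big)^n\le\Big(\frac{2n}7\Big)^ne^{7/2-n}\,e^{\omega/2}.
$$

Energies $y>x$ contribute negatively to $D\phi_n$. For $y<x$ we use Eq. (S6), together with $\int_0^\infty te^{\omega/2}d\omega=14\zeta(3)$ and $\omega te^{\omega/2}<10.8$. The result is

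$$
D\phi_n\le M_nx^{1/2-n},\qquad M_n=55.3\,(2n/7)^ne^{7/2-n}.
$$

Numerically, $M_4<58$, $M_7<214$ and $M_{15/2}<308$. Combining this with Eq. (S3) and $x^3>343$, we find for $x>7$

$$
A\phi_4\le58\,x^{-7/2},\qquad A\phi_7\le-0.55\,x^{-7/2},\qquad A\phi_{15/2}\le-0.29\,x^{-4}.
\tag{S13}
$$

Thus $G=\phi_4+110\,\phi_7$ satisfies $AG\le0$ for $x>7$. For $x\le7$, $G$ takes its maximum value, so $DG\le0$. Since $(x+y)(y-x)^2\le y^3$ for $y>x$,

$$
AG\le\int_0^\infty y^{5/2}G(y)\,dy=\frac{16}7\,7^{-1/2}+\frac{440}7\,7^{-7/2}<0.94\qquad(x\le7).
$$

Because $300e^{-7}>0.94/m$, the function $f_{\rm up}=300e^{-x}+CG$ obeys $(\sigma-A)f_{\rm up}\ge0$ everywhere. The comparison principle gives $f\le f_{\rm up}$. This is the upper bound in Eq. (6), since $300\sqrt\pi<540$.

These two functions also establish that a solution exists. Start from $f_{\rm low}$, and repeatedly replace the function by its in-scattering term divided by $\sigma+\gamma_0x^{7/2}+\nu_T$. The sequence increases and stays below $f_{\rm up}$. By monotone convergence, its limit solves Eq. (S2).

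### D. Additivity of the thermal and cooling populations

To derive Eqs. (4) and (5), let $\psi=f-f_{\rm eq}-Cx^{-4}$ on $x>7$. Then $\psi=o(x^{-4})$, and

$$
(\sigma-A')\psi=j+CA'x^{-4}-\sigma Cx^{-4},\qquad
j=-\sigma f_{\rm eq}+\int_0^7q(y)(x+y)\,t(x-y)\,dy .
$$

Section II gives $\int|q|\,dy\le2\sigma/3$. Since $t$ is bounded and decays exponentially, $|j|\le K_1\sigma x^{-7/2}$ with a numerical constant $K_1$. Equations (S7) and (S13) give $|A'x^{-4}|\le58x^{-7/2}$. Hence

$$
|(\sigma-A')\psi|\le C\big[(mK_1+58)\,x^{-7/2}+\sigma x^{-4}\big].
$$

Omitting in-scattering only lowers $A\phi_n$, so Eq. (S13) also holds for $A'$. Set $K=(mK_1+58)/0.55$ and $\Psi=C(Kx^{-7}+4\sigma x^{-15/2})$. Then $(\sigma-A')\Psi\ge|(\sigma-A')\psi|$. The comparison principle, applied to $\pm\psi-\Psi$, gives $|\psi|\le\Psi$. This is Eq. (5).

### E. Exact solution at zero temperature

At $T=0$ we measure energy in units of $\epsilon_*$, so that the equation reads $f=A_0f$. Write $f=H(Z)/(mx^4)$ with $Z=1/(\gamma_0x^{7/2})$. The substitution $y=x/u$ gives

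$$
(1+Z)H(Z)=\frac1{\gamma_0}\int_0^1\mu(u)H(Zu^{7/2})\,du,\qquad H(0)=1 .
\tag{S14}
$$

For a power series $H=\sum h_nZ^n$, Eqs. (S14) and (S4) require

$$
\frac{h_n}{h_{n-1}}=-\frac{\gamma_0}{\Phi(7n/2)}
=-\frac{(n+\frac17)(n+\frac37)(n+\frac57)(n+1)}{n\prod_{j=1}^3(n-2z_j/7)} .
$$

The roots of the cubic are $z_1\approx-1.846$ and $z_{2,3}\approx-3.077\pm0.819i$. This ratio defines the hypergeometric series in Eq. (7), with upper parameters $a_i=\frac87,\frac{10}7,\frac{12}7,2$.

The series converges for $|Z|<1$ and continues analytically to the plane cut along $(-\infty,-1]$ [14]. That domain is star-shaped about the origin, so both sides of Eq. (S14) are analytic in it. The equation therefore holds for all $Z>0$. At large $Z$, $H=O(Z^{-8/7})$ [14], so $f$ is bounded at the gap edge. Positivity and uniqueness follow from Section III A, and normalization follows from Eq. (S8).

The Mellin–Barnes representation [14] gives, for $0<k<8/7$,

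$$
\mathcal M(k)=\int_0^\infty Z^{k-1}H\,dZ=\Gamma(k)\prod_{i=1}^4\frac{\Gamma(a_i-k)}{\Gamma(a_i)}\prod_{j=1}^3\frac{\Gamma(c_j)}{\Gamma(c_j-k)} .
$$

The mean energy is then $\langle\epsilon\rangle/\epsilon_*=\frac2{7m}\gamma_0^{5/7}\mathcal M(5/7)\approx0.32$.

### F. Finite creation energy

We can check how hot the source must be in the limit where spontaneous emission dominates, $T=0$ and $s\to0$ at fixed $g$. Let the QPs be created at $\epsilon_0$, and let $N(\epsilon)$ be their normalized density per unit energy. Multiplying the kinetic equation for $N$ by $\epsilon^z$ and integrating gives

$$
\kappa\int_0^{\epsilon_0}\epsilon^{z+7/2}N\,d\epsilon=\frac{g\,\epsilon_0^z}{\Phi(z)},\qquad {\rm Re}\,z>0 .
$$

We expand $1/\Phi$ in partial fractions, use $\Phi'(0)=m$, and invert term by term. For $\epsilon<\epsilon_0$,

$$
\frac{\mathcal F}{\mathcal F_c}=1+\sum_{j=1}^3\frac m{\Phi'(z_j)}\Big(\frac\epsilon{\epsilon_0}\Big)^{-z_j}.
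$$

The leading correction to the hot-source result is $-0.36\,(\epsilon/\epsilon_0)^{1.85}$.

## IV. Quasiparticle tunneling rates

### A. Evaluation of the structure factors

We use the golden-rule rates of Refs. [2,4] at leading order in $\delta\Delta/\Delta$, with harmonic transmon matrix elements. Each tunneling direction contributes:

- $16(E_J/h)S_-$ to transitions that preserve the qubit state;
- $2f_qS_+$ to each of $0\to1$ and $1\to0$.

The rate of $1\to2$ is twice that of $0\to1$. The structure factors are

$$
S_+=\int\frac{\mathcal F(\epsilon)\,d\epsilon}{\sqrt{\xi\xi'}},\qquad
S_-=\int\frac{\xi+\xi'}{2\Delta}\,\frac{\mathcal F(\epsilon)\,d\epsilon}{\sqrt{\xi\xi'}} .
\tag{S15}
$$

Here $\xi,\xi'>0$ are the initial and final QP energies above the local gap, in ordinary units.

Write $\mathcal F_c=\mathcal A\,(\delta\Delta/\epsilon)^4$. The substitution $u=\epsilon_{\min}/\epsilon$, with $\epsilon_{\min}$ the lower integration limit, reduces each integral to a beta function or to Euler's integral for ${}_2F_1$. Denoting $Y(r)={}_2F_1(\frac12,4;\frac92;r)$, we find:

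| Process | $\xi\xi'$ | $S/\mathcal A$ |
|---|---|---|
| elastic, each direction | $\epsilon(\epsilon-\delta\Delta)$ | $\frac{64}{105}\,\delta\Delta/\Delta$ |
| $1\to0$, low to high gap | $\epsilon(\epsilon-\delta\Delta+hf_q)$ | $\frac{32}{35}(1-r)^{-4}$ |
| $1\to0$, high to low gap | $(\epsilon-\delta\Delta)(\epsilon+hf_q)$ | $\frac{32}{35}Y(-r)$ |
| $0\to1$, low to high gap | $\epsilon(\epsilon-\delta\Delta-hf_q)$ | $\frac{32}{35}(1+r)^{-4}$ |
| $0\to1$, high to low gap | $(\epsilon-\delta\Delta)(\epsilon-hf_q)$ | $\frac{32}{35}Y(r)$ |

Summing the contributions and using $32/(35m)=315/1198$ gives $\Gamma_i^c$ in Eqs. (8) and (9).

Each $\Gamma_i^{\rm qp}$ is an integral of $\mathcal F$ with a nonnegative weight supported on $\epsilon\ge E_i$. The pointwise bounds (5) and (6) therefore carry over to the rates, with the correction terms evaluated at $\epsilon=E_i$. This completes the derivation of Eq. (8).

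### B. Constraint from the measured rate

Reference [4] reports $\Delta/h=46$ GHz, $\delta\Delta/h=4.52$ GHz, $f_q=3.826$ GHz, $E_J/h=6.24$ GHz and $x_{\rm qp}=5.6\times10^{-10}$. The film thicknesses give $v=2/3$. We use only $\Gamma_0$, because $E_1/k_B\approx33$ mK is comparable to the temperature in this device.

Let $\alpha=(\epsilon_*/\delta\Delta)^{7/2}$. The parameters give $R_{\rm el}=1.71$ and $R(r)=2.21$. Thus $\Gamma_0^c=9.97\,\alpha\ {\rm s}^{-1}$, of which $4.34\,\alpha\ {\rm s}^{-1}$ is elastic.

At the base temperature of about 20 mK, $17(k_BT/\delta\Delta)^3<0.02$. Equations (S8) and (S12) then give

$$
\Gamma_0\ge5.98\,\alpha\,(0.98-1.1\alpha)\ {\rm s}^{-1}.
$$

This exceeds the measured upper value of $0.15\ {\rm s}^{-1}$ throughout $0.027\le\alpha\le0.8$.

To exclude $\alpha>0.8$, we keep only elastic tunneling at $\epsilon>(2.2\alpha)^{2/7}\delta\Delta$, where $\chi\ge0.48$. Since $\xi+\xi'\ge2\sqrt{\xi\xi'}$, we have $S_-\ge\Delta^{-1}\int\mathcal F\,d\epsilon$ over this range. It follows that

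$$
\Gamma_0\ge\frac{4.34\,\alpha}{1+v}\cdot\frac{105}{192}\cdot\frac{0.48}{(2.2\alpha)^{6/7}}\ {\rm s}^{-1}>0.33\ {\rm s}^{-1},
$$

which is also excluded. Hence $\alpha<0.027$. Substituting $\sigma=\alpha(\delta\Delta/k_BT)^{7/2}$ into Eq. (S11) gives Eq. (10), with $d$ referring to the low-gap film.
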